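# The State Complexity of Population Protocols, up to a Polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population protocols compute exactly the predicates of Presburger arithmetic, but the size of a smallest protocol is understood only for special families of predicates. We determine this size, up to a fixed polynomial, for every predicate, both with and without leaders. It is governed by the size of a smallest nondeterministic linear-space program for the predicate and by a geometric parameter, which we call its width.

The characterization has three main consequences. First, although deciding whether a protocol is well-specified is Ackermann-complete, well-specification can be *enforced* in polynomial time: every protocol can be translated into a well-specified one, which is equivalent to it whenever the original is well-specified. This gives a class of well-specified protocols with polynomial-time membership that loses only polynomially in succinctness. Second, every existential Presburger formula has a protocol of polynomial size with leaders, while some need exponential size without them. Third, leaders save exponentially many states already for remainder predicates.

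## 1 Introduction

Population protocols [1] model computation by indistinguishable finite-state agents that meet in pairs. The agents compute a predicate of their initial states by eventually agreeing on its value, and a protocol is *well-specified* if it computes some predicate. The computable predicates are those of Presburger arithmetic [1, 2]. This theorem says nothing about the number of states required, which in a chemical implementation is the number of species.

In this paper we study the *state complexity problem*: how large is a smallest protocol for a given predicate? Blondin et al. [3] showed that quantifier-free formulas have leaderless protocols of polynomial size. This can be far from optimal. For some numbers $\eta$, the predicate $x\ge\eta$ needs only $O(\log\log\eta)$ states, with leaders [4] and even without them [6]. Czerner, Esparza and Leroux [7] and Leroux [16] proved that $(\log\log\eta)^{\Omega(1)}$ states are necessary. These results do not say which predicates have small protocols, and they leave three questions open.

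- **(a) Does easy verification cost succinctness?** Deciding well-specification is Ackermann-complete [9, 11, 15]. Blondin, Esparza, Jaax and Meyer [5] therefore introduced the class $WS^3$, which computes all Presburger predicates and has a membership problem in DP. Their result does not compare the size of a $WS^3$-protocol with that of an arbitrary equivalent protocol.
- **(b) Do quantifiers cost states?** The construction of [3] needs a quantifier-free formula, and eliminating one block of quantifiers can cause an exponential blow-up [13].
- **(c) Do leaders save states?** Esparza asks this in [10]. The separation in [4] holds only for a restricted class of protocols, and [6] removed the gap for thresholds, leaving remainder predicates open.

We solve the state complexity problem up to a polynomial (Theorem 10). With leaders, the optimal size is polynomially related to the sum of two quantities: the size of a smallest nondeterministic linear-space program for the predicate, and its *width*. Width measures how hard it is to generate the periods in a semilinear description of the predicate and its complement. A variant of both quantities characterizes leaderless protocols.

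This answers the three questions. For (a), one polynomial-time translation makes every protocol well-specified and preserves the predicate if there is one. For (b), existential formulas have polynomial protocols with leaders, but in general not without. For (c), leaderless protocols for $x\equiv0\pmod m$ need $(\log m)^{\Omega(1)}$ states for every $m$, whereas with leaders $(\log\log m)^{O(1)}$ suffice for infinitely many $m$.

The proofs build on earlier ideas. The lower bound extends the pumping arguments of [7, 16] from thresholds to arbitrary predicates. The upper bound uses the counters of Lipton [17] and Mayr and Meyer [20], Czerner's restarts after faulty initialization [6], and the reversible trial and error and the treatment of small populations in [3]. Separating the dynamics of a protocol from its output function follows [8]. The closest characterization we know is due to Luchsinger, Doty and Soloveichik [18], who relate the size of a reaction network that produces a single number to a space-aware Kolmogorov complexity. For predicates on infinitely many inputs, program size alone is not enough.

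Section 2 fixes notation and states the results we use. Section 3 defines width and states the main theorem. Section 4 proves the lower bound, and Sections 5 and 6 the upper bound. Section 7 derives the consequences, and Section 8 concludes. The appendix contains the construction of the counters.

## 2 Preliminaries

**Vectors.** We write $\|v\|$ for the maximum norm of $v$, and $|v|$ for the sum of its entries. Vectors are compared componentwise, and $e_i$ is a unit vector. Logarithms are binary, and $N_j=2^{2^j}$. Each occurrence of $\mathrm{poly}$ denotes a fixed polynomial. A *linear set* is a set $b+\mathbb Np_1+\dots+\mathbb Np_s$, with *base* $b$ and *periods* $p_1,\dots,p_s$.

**Population protocols.** A *protocol* $\mathcal P=(Q,T,L,I,O)$ has a finite set $Q$ of states, transitions $T\subseteq Q^2\times Q^2$, leaders $L\in\mathbb N^Q$, an input map $I:[k]\to Q$ and an output map $O:Q\to\{0,1\}$. Its *size* is $|Q|+|L|+k$. It is *leaderless* if $L=0$. A *configuration* is a vector $C\in\mathbb N^Q$, and a transition $(p,q,p',q')$ replaces two agents in states $p,q$ by agents in states $p',q'$.

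An *input* is a vector $x\in\mathbb N^k$ with $|x|\ge2$. Its initial configuration is $C_x=L+I(x)$, where $I$ is extended linearly. A configuration is *$o$-stable* if only states with output $o$ are populated in the configurations reachable from it. The protocol *stabilizes to $o$* on $x$ if every configuration reachable from $C_x$ can reach an $o$-stable one. This is equivalent to the usual definition by fair executions.

The protocol *computes* $\varphi:\mathbb N^k\to\{0,1\}$ if it stabilizes to $\varphi(x)$ on every input $x$. By convention $\varphi(x)=0$ for $|x|<2$. We write $\mathrm{size}(\varphi)$ for the least size of a protocol computing $\varphi$, and $\mathrm{size}_0(\varphi)$ for the least size of a leaderless one.

**Machines.** A *machine* is a nondeterministic Turing machine. Its size is the number of its states and tape symbols. Space-bounded machines, including linear bounded automata, can be complemented with a constant factor in space [14, 24], and determinized by squaring the space [22]. Both constructions take polynomial time in the description of the machine.

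**Known results.** We use five further facts.

**Fact 1** ([21]; see [7, Lemma 3.2] and [16, Sect. 5]). *For every protocol of size $n$ there is $h\le2^{2^{\mathrm{poly}(n)}}$ such that an $o$-stable configuration remains $o$-stable when agents are added to states that already hold at least $h$ agents.*

**Fact 2** ([16, Sect. 6]). *Take a Petri net with at most $n$ places and a marking $\alpha_0$, with all arc weights and entries at most $B\ge2$. There are $b\le B^{2^{\mathrm{poly}(n)}}$, firing sequences $\alpha_0\xrightarrow{\sigma}\alpha\xrightarrow{w}\alpha'$ of length at most $b$, and a set $Q'$ of places such that:*

- *$\alpha'$ equals $\alpha$ on $Q'$ and exceeds it on every other place;*
- *in the net restricted to $Q'$, at most $b$ markings are reachable from $\alpha|_{Q'}$, and they are all mutually reachable.*

By a *minor* of an integer matrix we mean $0$, $\pm1$, or plus or minus the determinant of a square submatrix. The next fact follows from Carathéodory's theorem and Cramer's rule.

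**Fact 3** ([23, Chs. 7–10 and 17]). *Let $A$ be an integer matrix and $c$ an integer vector.*

*(a) Suppose $A$ has at most $n$ rows and its minors are at most $\Delta$. The cone generated by any set of columns of $A$ is defined by homogeneous inequalities whose coefficients are minors of $A$. For every integer vector $\xi$ of the cone there is a minor $\delta>0$ such that $\delta\xi$ is a combination of these columns with integer coefficients in $[0,n\Delta\|\xi\|]$.*

*(b) If $\Pi=\{z:Az\ge c\}$ contains no line, then every point of $\Pi$ has the form $v+\sum_s\mu_sg_s$ with real $\mu_s\ge0$. Here $v\in\Pi$, the norm $\|v\|$ is at most the largest minor of $(A\mid c)$, and the $g_s$ are linearly independent solutions of $Ay\ge0$ whose entries are minors of $A$.*

*(c) If $\{z\in\mathbb R^k:Az\ge c\}$ contains an integer point, it contains one of norm at most $k+1$ times the largest minor of $(A\mid c)$.*

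**Fact 4** ([19]). *The determinant of an $n\times n$ matrix can be obtained from $1$ by $\mathrm{poly}(n)$ operations. Each operation adds or subtracts two earlier results, or multiplies an earlier result by an entry of the matrix.*

**Fact 5** ([4, Lemma 3]). *A well-specified protocol whose transitions involve a constant number of agents can be turned in polynomial time into an equivalent protocol with pairwise transitions and the same leaders.*

## 3 Program size and width

We first define the computational parameters of a predicate $\varphi:\mathbb N^k\to\{0,1\}$.

**Definition 6.** An *$r$-program* for $\varphi$, where $r\ge k$, is a machine of size at most $r$ that reads $x$ in binary, uses at most $r\log(|x|+2)$ work cells, and accepts iff $\varphi(x)=1$. Let $\mathrm{prog}(\varphi)$ be the least such $r$. Let $\mathrm{lba}(\varphi)$ be the least size of a linear bounded automaton that accepts a word over $[k]$ iff its vector of letter counts satisfies $\varphi$.

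The second parameter matters only for leaderless protocols, whose populations may be too small to hold the tape of an $r$-program.

We turn to geometry. An integer is *$\Gamma$-computable in $r$ steps* if it can be obtained from $1$ by at most $r$ operations. Each operation adds or subtracts two earlier results, or multiplies an earlier result by an element of the set $\Gamma$.

**Definition 7.** Fix $r\ge k$ and let $N=N_r$.

- A *pool* is a set of at most $r$ integers from $[2,N]$.
- For a pool $\Gamma$, a *$\Gamma$-piece* is a linear set with base in $[0,N]^k$ and linearly independent periods in $\mathbb N^k$ whose entries are $\Gamma$-computable in $r$ steps. Singletons are allowed.
- The *profile* of $x$ is the componentwise minimum of $x$ and $N$. A vector is *balanced* if none of its entries lies in $[1,2^r)$.
- A pool $\Gamma$ *serves* a profile $\tau$ if every $x$ with profile $\tau$ lies in a $\Gamma$-piece on which $\varphi$ is constant.

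**Definition 8.** The *width* of $\varphi$ is the least $r\ge k$ for which there is a nondecreasing map $d:[0,N]^k\to\{0,\dots,r\}$ with the following property:

> For every $\tau$, a single pool serves all $\tau'\ge\tau$ with $d(\tau')=d(\tau)$.

We write $\mathrm{width}_0(\varphi)$ for the least $r$ for which, in addition, the empty pool serves every balanced profile.

Thus periods must be generated quickly from a few large constants. As more agents are discovered, these constants may be revised at most $r$ times. If the conditions hold for $r$, they hold for all larger values: compose $d$ with truncation.

**Example 9.** Majority needs only the periods $(1,1)$, $(1,0)$ and $(0,1)$, so both its widths are constant. The predicate $x\ge N_s$ needs large bases but only the period $1$, so both its widths are $O(s)$. The predicate $x\equiv0\pmod{N_s}$ needs a period of at least $N_s$. The pool $\{N_s\}$ provides it in one step, but the empty pool needs $2^s$ steps.

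Write $f\approx g$ if each of $f$ and $g$ is bounded by a fixed polynomial in the other, independently of $\varphi$ and $k$.

**Theorem 10.** *For every Presburger predicate $\varphi$,*
$$\mathrm{size}(\varphi)\approx\mathrm{prog}(\varphi)+\mathrm{width}(\varphi),$$
$$\mathrm{size}_0(\varphi)\approx\mathrm{lba}(\varphi)+\mathrm{prog}(\varphi)+\mathrm{width}_0(\varphi).$$

The lower bounds on size are Propositions 11, 14 and 15. The upper bounds are Theorem 18.

## 4 Small protocols have small width

Fix a protocol $\mathcal P$ of size $n$. For an input $x$, let $\varphi(x)=1$ iff $C_x$ can reach a $1$-stable configuration. If $\mathcal P$ is well-specified, this is the predicate it computes.

**Proposition 11.** *A $\mathrm{poly}(n)$-program for $\varphi$ can be constructed from $\mathcal P$ in polynomial time. If $\mathcal P$ is leaderless, so can a linear bounded automaton for $\varphi$.*

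*Proof.* A configuration fits into $\mathrm{poly}(n)\log(|x|+2)$ bits. Without leaders it also fits into $|x|$ cells over the alphabet $Q$. The machine guesses an execution. It then checks, by complementation, that no state with output $0$ can be populated from the last configuration. ∎

For the rest of this section $\mathcal P$ is well-specified, and $E=2^{\mathrm{poly}(n)}$ is sufficiently large.

### 4.1 Hubs

Let $\mathit{Reach}$ be the set of pairs $(x,C)\in\mathbb N^k\times\mathbb N^Q$ such that $L+I(x)$ can reach $C$. The *vector* of a transition is $(0,\text{its effect})$. The $j$-th *source* is the vector $(e_j,I(e_j))$. Adding a source to a pair of $\mathit{Reach}$ gives a pair of $\mathit{Reach}$.

For $J\subseteq[k]$, a *$J$-hub* is a linear set $H\subseteq\mathit{Reach}$ whose periods are nonnegative, linearly independent, and have input parts that vanish outside $J$. It has at most $n$ periods. The inputs of all its elements agree outside $J$, and we call this common vector the *offset* of $H$. The *norm* of $H$ is the largest norm of its base and periods, and $V(H)$ is the real span of its periods.

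The hub is *$B$-closed* if its norm is at most $B$ and the following holds. Every pair obtained from an element of $H$ by adding sources from $J$ and firing transitions is at distance at most $B$ from $V(H)$.

**Lemma 12.** *Let $B\ge n$, and let $H$ be a $J$-hub of norm at most $B$ with $m$ periods. Let $u\in[0,B]^{[k]\setminus J}$ be at least its offset. Then there is a $J$-hub with offset $u$ that either has $m+1$ periods and norm at most $B^E$, or has the same periods as $H$ and is $B^E$-closed.*

*Proof.* Let $v_1,\dots,v_m$ be the periods. Add sources to the base to raise the offset to $u$, and call the result $z$.

Consider the Petri net on $Q$ whose transitions are those of $\mathcal P$, the sources from $J$, and the periods. A source or period consumes nothing and produces its configuration part. Write $\mathrm{vec}(\pi)$ for the sum of the vectors along a sequence $\pi$. If $\pi$ can fire from the configuration part of $z$, then $z+\mathrm{vec}(\pi)\in\mathit{Reach}$, because periods and sources can be fired first.

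Apply Fact 2 to this marking, and put $z'=z+\mathrm{vec}(\sigma)$. The markings of the restricted net reachable from $\alpha|_{Q'}$ form a strongly connected graph with at most $b$ vertices. We call $\alpha|_{Q'}$ its root.

Suppose that some closed walk $c$ at the root, of length at most $2b$, has $\mathrm{vec}(c)\notin V(H)$. Each step removes at most two tokens from a place, and $w$ adds a token to every place outside $Q'$. Hence both $w$ and $w^{4b}c$ can fire from $\alpha$ and lead to markings at least $\alpha$. One of them, say $\ell$, has $\mathrm{vec}(\ell)\notin V(H)$. Since $\ell$ can be repeated, the base $z'$ and the periods $v_1,\dots,v_m,\mathrm{vec}(\ell)$ form a hub of the first kind.

Otherwise, fix for each vertex $g$ a shortest path $\pi_g$ from the root and a shortest path $\pi'_g$ back. For an edge $e$ from $g$ to $g'$, the closed walks $\pi_ge\pi'_{g'}$ and $\pi_{g'}\pi'_{g'}$ show that
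$$\mathrm{vec}(e)\equiv\mathrm{vec}(\pi_{g'})-\mathrm{vec}(\pi_g)\pmod{V(H)}.$$
So every walk from the root has a vector within distance $bB$ of $V(H)$. Every firing sequence from $\alpha$ projects to such a walk. Hence the base $z'$ and the periods $v_1,\dots,v_m$ form a hub of the second kind. ∎

### 4.2 From hubs to pieces

**Lemma 13.** *Let $B\ge\max(h,n)$ and $J\ne\emptyset$. Let $H$ be a $B$-closed $J$-hub with offset $u$, and let $\Gamma$ be the set of entries $\ge2$ of its periods. Suppose $x$ equals $u$ outside $J$ and is at least $B^E$ on $J$. Then $x$ lies in a linear set on which $\varphi$ is constant, with base of norm at most $B^E$ and linearly independent periods whose entries are $\Gamma$-computable in $\mathrm{poly}(n)$ steps.*

*Proof.* Let $v_1,\dots,v_m$ be the periods of $H$. Let $A$ be the matrix with columns $\pm v_t$ and $(0,-e_q)$ for $q\in Q$. Let $\Delta$ be its largest minor and $M$ the product of its positive minors.

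For $S\subseteq Q$, let $K_S$ be the cone generated by the $\pm v_t$ and the $(0,-e_q)$ with $q\in S$. Describe $K_S$ as in Fact 3(a), and let $\mathcal A_S$ consist of the input parts of the coefficient vectors. Thus $(y,0)\in K_S$ iff $a\cdot y\ge0$ for all $a\in\mathcal A_S$. Put
$$\beta=2n\Delta B,\qquad G=k!\,\Delta^k,\qquad\rho=knM\Delta G,\qquad\Theta=B+n\rho B.$$
Since $A$ has at most $2^{4n}$ square submatrices, all these numbers are at most $B^{2^{\mathrm{poly}(n)}}$.

*Claim. Let $z\in\mathbb N^k$ equal $u$ outside $J$ and be at least $\Theta$ on $J$. There is a set $S=S(z)$ such that:*

*(i) $a\cdot z\ge-\beta$ for all $a\in\mathcal A_S$;*

*(ii) if $\sum_t\lambda_tv_t=(y,D)\ge0$ with integers $|\lambda_t|\le\rho$, and $D$ vanishes outside $S$, then $\varphi(z+y)=\varphi(z)$.*

To prove the claim, let $(z_1,C_1)$ be the base of $H$ plus $\rho\sum_tv_t$. Then $z-z_1$ is nonnegative and vanishes outside $J$. The configuration $C_1+I(z-z_1)$ is reachable from $C_z$, so it can reach a $\varphi(z)$-stable configuration $C$. Let $S=\{q:C(q)\ge h\}$.

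By closedness, $(z,C)$ is within distance $B$ of $V(H)$. The entries of $C$ outside $S$ are below $B$, so $(z,0)$ is within distance $2B$ of $K_S$. This gives (i).

In (ii), the pair $(z_1+y,C_1+D)$ belongs to $H$, because $\rho+\lambda_t\ge0$. So $C_{z+y}$ can reach $C_1+D+I(z-z_1)$, and then $C+D$. This configuration is $\varphi(z)$-stable by Fact 1, which proves the claim.

Now let $\Pi$ be the polyhedron of all real $z$ that equal $u$ outside $J$, are at least $\Theta$ on $J$, and satisfy, for every $a\in\bigcup_S\mathcal A_S$,
$$a\cdot z\ge-\beta\quad\text{if }a\cdot x\ge-\beta,\qquad\qquad a\cdot z\le-\beta-1\quad\text{otherwise.}$$
It contains $x$. Write $x=v+\sum_s\mu_sg_s$ as in Fact 3(b). There are at most $k$ vectors $g_s$. They are nonnegative, have norm at most $G$, and satisfy $\Pi+g_s\subseteq\Pi$.

Let $z$ be any integer point of $\Pi$. By (i), each $a\in\mathcal A_{S(z)}$ occurs in the description of $\Pi$ as $a\cdot z\ge-\beta$. Hence $a\cdot g_s\ge0$, and so $(g_s,0)\in K_{S(z)}$. Fact 3(a) gives a positive minor $\delta_s(z)$ of $A$ and integers $|\lambda_t|\le n\Delta G$ with $\sum_t\lambda_tv_t=(\delta_s(z)g_s,D)$, where $D\ge0$ vanishes outside $S(z)$. By (ii),
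$$\varphi\Big(z+\sum_sm_s\,\delta_s(z)\,g_s\Big)=\varphi(z)\qquad\text{for all integers }0\le m_s\le M.\tag{1}$$
Since $\delta_s(z)$ divides $M$, we obtain $\varphi(z+Mg_s)=\varphi(z)$ for every integer point $z$ of $\Pi$. So two integer points of $\Pi$ have the same value whenever they differ by an integer combination of the $Mg_s$.

Put $p_s=\delta_s(x)g_s$ and $b=x-\sum_s\lfloor\mu_s/\delta_s(x)\rfloor p_s$. Then $b\in\Pi$, the norm of $b$ is at most $\|v\|+k\Delta G\le B^E$, and $x\in b+\sum_s\mathbb Np_s$. Every point of this linear set lies in $\Pi$. It differs from some $x+\sum_sm_sp_s$ with $0\le m_s<M$ by an integer combination of the $Mg_s$. By (1), it has the value $\varphi(x)$.

Finally, each entry of $p_s$ is a minor of $A$ times a minor of a matrix whose entries are minors of $A$. To multiply a number by a $\Gamma$-computable number, replay the computation of the latter, starting from the former instead of from $1$. Two applications of Fact 4 now give $\mathrm{poly}(n)$ steps. ∎

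### 4.3 Choosing the pools

**Proposition 14.** $\mathrm{width}(\varphi)\le\mathrm{poly}(n)$.

*Proof.* Take $B_0\le2^{2^{\mathrm{poly}(n)}}$ sufficiently large, in particular at least $\max(h,n)$. Let $B_{i+1}=B_i^{E^{n+2}}$. Choose $r=\mathrm{poly}(n)$ sufficiently large, with $N_r\ge B_{k+1}$.

For a profile $\tau$ and $0\le i\le k$, let $J_i(\tau)=\{j:\tau_j\ge B_i\}$. Let $d_i(\tau)$ be the largest $m$ for which there is a $J_i(\tau)$-hub with $m$ periods, norm at most $B_i^{E^m}$, and offset at most $\tau$. The hub $\{(0,L)\}$ shows that $d_i(\tau)$ is defined. A hub that qualifies for $\tau$ also qualifies for every $\tau'\ge\tau$. Hence each $d_i$ is nondecreasing, and so is $d=\sum_id_i\le(k+1)n$.

Given $\tau$, choose hubs $H_0,\dots,H_k$ attaining these maxima. Let $\Gamma$ consist of all entries $\ge2$ of their periods. This is a pool, since it has at most $(k+1)n^2$ elements, each at most $B_{k+1}$.

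Let $\tau'\ge\tau$ satisfy $d(\tau')=d(\tau)$, so that $d_i(\tau')=d_i(\tau)$ for all $i$. Let $x$ have profile $\tau'$. One of the $k+1$ intervals $[B_i,B_{i+1})$ contains no entry of $x$. For this $i$, let $J=J_i(\tau')$ and let $u$ be the restriction of $x$ to the other coordinates.

If $J=\emptyset$, then $\{x\}$ is a piece. Otherwise apply Lemma 12 to $H_i$ and $u$. Its first alternative would give $d_i(\tau')>d_i(\tau)$. So there is a $B_i^{E^{n+1}}$-closed $J$-hub with offset $u$ and the periods of $H_i$. As $x$ is at least $B_{i+1}$ on $J$, Lemma 13 gives the required $\Gamma$-piece. ∎

**Proposition 15.** *If $\mathcal P$ is leaderless, then $\mathrm{width}_0(\varphi)\le\mathrm{poly}(n)$.*

*Proof.* Let $x$ be balanced, and choose $i$, $J$ and $u$ as above. We may assume $J\ne\emptyset$. Let $Q_x$ be the least set of states that contains $I(j)$ whenever $x_j>0$ and is closed under transitions. Let $T_x$ be the set of transitions among these states. By induction along the closure, each state of $Q_x$ can be populated starting from at most $2^n$ agents whose input symbols occur in $x$.

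For $\lambda\in\mathbb R^{T_x\cup J}$, let $\mathrm{vec}(\lambda)$ be the corresponding combination of transition vectors and sources, and let $\mathrm{eff}(\lambda)$ be its configuration part. By Fact 3(b), the cone $Z=\{\lambda\ge0:\mathrm{eff}(\lambda)\ge0\}$ is generated by integer vectors with $|\lambda|\le\ell$, for some $\ell=2^{\mathrm{poly}(n)}$.

Put $s=2\ell n2^n$. We may assume $2^r\ge s$ and $B_0\ge s$. Let $x'$ equal $u$ outside $J$ and $s$ on $J$. Since $x$ is balanced, $x'_j\ge s$ whenever $x_j>0$. Without leaders, executions can be run side by side, so $C_{x'}$ can reach a configuration $\alpha$ with at least $2\ell$ agents in every state of $Q_x$.

Each generator of $Z$ can be fired from any configuration at least $\alpha$, and does not decrease it. Choose generators whose vectors form a basis of the span of $\mathrm{vec}(Z)$. These vectors are the periods of a $J$-hub with base $(x',\alpha)$.

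Adding sources from $J$ to an element of this hub and firing transitions gives a pair $(x',\alpha)+\mathrm{vec}(\lambda)$ with $\lambda\ge0$ and $\mathrm{eff}(\lambda)\ge-\alpha$. By Fact 3(b), $\lambda$ is within distance $2^{\mathrm{poly}(n)}\|\alpha\|$ of $Z$. So the hub is $B_i^E$-closed, and Lemma 13 applies.

The entries of the periods of the hub are at most $2\ell$. Multiplication by them can therefore be replaced by $\mathrm{poly}(n)$ additions, and we obtain an $\emptyset$-piece. ∎

## 5 Protocols with programmable output

We show that the output map of a protocol can be replaced by a space-bounded program that inspects the whole configuration.

**Token systems.** A *token system* has *registers*, partitioned into a constant number of *layers*. Every agent carries one token per layer, and each token lies in a register of its layer. A transition moves a constant number of tokens within their layers, and is enabled if these tokens exist. Moving a token from a register to itself tests that the register is nonempty.

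The initial registers of an agent depend on its input symbol, which may be a dummy symbol. In a *led* system exactly one agent is initially flagged as the leader. Taking tuples of registers as states turns a token system into a protocol of polynomial size whose transitions involve a constant number of agents.

**Controllers.** A *$(c,j)$-controller* is a machine of size at most $c$ with an initially blank binary tape of $c2^j$ cells. A step may also move one token between *external* registers, and is then possible only if the token exists.

A controller is simulated by one token, the *head*, in a control layer, together with a work layer that has a register $\mathit{free}$. A start is *clean* if all work tokens are in $\mathit{free}$. The following lemma is proved in the appendix.

**Lemma 16.** *For every $(c,j)$-controller one can construct, in time $\mathrm{poly}(c,j)$, a token system and a number $\kappa=\mathrm{poly}(c)$ as follows. The head begins with an initialization that does not touch external registers, and some transitions are designated as* alarms.

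*(a) After a clean start with at least $\kappa N_j$ agents, the initialization can always be completed.*

*(b) After a clean start no alarm is ever enabled. Once initialized, the system simulates exactly the steps of the controller, passing through* checkpoints *that encode its configurations. At a checkpoint every work register other than $\mathit{free}$ holds at most $N_j$ tokens. A checkpoint can always be reached.*

*(c) After a start that is not clean, once the initialization is complete, an alarm can always be reached.*

**Patterns.** A *pattern* for a token system is a triple $(F,U,o)$, where $F$ assigns a number to each register, $U$ is a set of registers, and $o\in\{0,1\}$ is its *value*. A configuration $C$ *matches* the pattern if $C\ge F$, with equality outside $U$. A *generator* is a machine that starts on a blank tape and may halt with a pattern written in binary.

**Proposition 17.** *From a token system, called the* sampler, *and a generator, both of size at most $r$, one can construct in time $\mathrm{poly}(r)$ a token system with outputs and a number $n_0=\mathrm{poly}(r)$ with the following property. Consider an initial population of $m\ge n_0$ agents and a value $o$ such that every reachable configuration of the sampler*

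*(i) matches no generated pattern of value $1-o$, and*

*(ii) can reach a configuration matching a pattern of value $o$ that is generated in space $r\cdot\min(\log m,2^r)$.*

*Then the new system stabilizes to $o$. It is led only if the sampler is.*

*Proof.* Add a control layer, a work layer, and a layer of *opinions*, which determine the outputs. Give every register of the sampler a *ticked* copy.

Initially every agent is a *master*, with its head in a position called $\mathit{rest}$. When two masters meet, one ceases to be a master and the other returns to $\mathit{rest}$. A master at rest may:

- perform a transition of the sampler on unticked tokens;
- untick a token, or move a work token to $\mathit{free}$;
- choose $j\le r$ and start an *attempt*, which runs the following $(c,j)$-controller using Lemma 16. Here $c=\mathrm{poly}(r)$ is sufficiently large.

*Phase 1.* Run the generator, obtaining $(F,U,o')$. Tick $F(q)$ tokens in each register $q$.

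*Phase 2.* Repeat the following forever.

1. Optionally, find an unticked token in a register outside $U$ and return to rest.
2. Untick $F(q)$ tokens in each register $q$.
3. Optionally, find a ticked token and return to rest.
4. Tick $F(q)$ tokens in each register $q$.

Every alarm returns the head to rest. During the initialization and Phase 1 the head may return to rest at any moment. During Phase 2 it may set the opinion of any agent to $o'$. Opinions change in no other way. If ticks are ignored, the registers of the sampler always hold one of its reachable configurations.

Let $n_0=\kappa^2$, and let $j\le r$ be maximal with $\kappa N_j\le m$. If $j<r$, then $m<\kappa N_j^2\le\sqrt m\,N_j^2$. In either case $\min(\log m,2^r)\le4\cdot2^j$, so attempt $j$ has enough tape for the pattern in (ii).

From any reachable configuration, let the masters meet until one remains. It is then at rest. By (ii), it can untick all tokens and bring the sampler to a configuration matching a pattern of value $o$. It can then clean the work layer, run attempt $j$, and enter Phase 2 with this pattern.

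From then on no alarm is enabled, and the searches in steps 1 and 3 never succeed. The master stays in Phase 2 forever and can convert all opinions to $o$. This configuration is $o$-stable. ∎

The argument just given assumes that at least two masters are present, or that the only master can return to rest. It remains to treat a single master that cannot.

*Completion of the proof.* Such a master is in Phase 2, in an attempt begun after the last meeting of two masters. By Lemma 16(c) this attempt started clean, so it simulates the controller faithfully. No token was ticked at its start, since otherwise step 3 could succeed. Since step 1 cannot succeed, the configuration of the sampler matches $(F,U,o')$. By (i), $o'=o$, and again the master can convert all opinions to $o$ permanently. ∎

## 6 Small width gives small protocols

We prove the upper bound in a form that does not presuppose any bound on the width.

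**Theorem 18.** *From $r$ and an $r$-program for a predicate $\varphi$ one can construct, in time $\mathrm{poly}(r)$, a well-specified protocol that computes $\varphi$ if $\mathrm{width}(\varphi)\le r$. Given also a linear bounded automaton for $\varphi$ of size at most $r$, one can construct a well-specified leaderless protocol that computes $\varphi$ if $\mathrm{width}_0(\varphi)\le r$.*

Throughout this section $N=N_r$, and pools, pieces and profiles refer to $r$.

### 6.1 Recognizing pieces and choosing constants

**Lemma 19.** *There is $N^*$ with $N\le N^*\le2^{2^{\mathrm{poly}(r)}}$ such that:*

*(a) two pieces that intersect have a common point of norm at most $N^*$;*

*(b) for every pool $\Gamma$, if a family of $\Gamma$-pieces misses a vector of profile $\tau$, then it misses one of profile $\tau$ and norm at most $N^*$.*

*Proof.* Periods have norm at most $N^r$. By Cramer's rule, a piece is defined by inequalities with coefficients at most $N^{\mathrm{poly}(r)}$ and by congruences modulo a minor of its matrix of periods. A fixed pool yields only $2^{\mathrm{poly}(r)}$ such matrices.

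In both parts, the moduli involved therefore have a common multiple $M\le2^{2^{\mathrm{poly}(r)}}$. The set in question is a union of intersections of a polyhedron with a residue class modulo $M$. Substitute $x=x_0+My$ and apply Fact 3(c), whose bound does not depend on the number of inequalities. ∎

A piece is *good with value $o$* if $\varphi$ equals $o$ on its points of norm at most $N^*$. By (a), good pieces with different values are disjoint. A pool $\Gamma$ *covers* $\tau$ if every vector of profile $\tau$ lies in a good $\Gamma$-piece. Define sets of profiles by $X_0=\emptyset$ and
$$X_{c+1}=\{\tau:\text{some pool covers every }\tau'\ge\tau\text{ outside }X_c\}.$$
The *rank* of $\tau$ is the least $c$ with $\tau\in X_c$. Call the program *regular* if every profile has rank at most $r+1$. In that case every vector lies in a good piece. Call it *0-regular* if the empty pool covers every balanced profile.

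All these notions, including ranks up to $r+1$ and the pools witnessing them, can be computed in deterministic space $2^{\mathrm{poly}(r)}$. Indeed, by (b) only numbers with $2^{\mathrm{poly}(r)}$ bits need to be enumerated, and the recursion has depth $r+1$.

Suppose that $\mathrm{width}(\varphi)\le r$, witnessed by $d$. A pool that serves a profile also covers it. By induction on $c$, the inequality $d(\tau)\ge r+1-c$ implies $\tau\in X_c$. So the program is regular. Moreover, each $x$ lies in a good piece of value $\varphi(x)$, and hence every good piece containing $x$ has this value. If $\mathrm{width}_0(\varphi)\le r$, the program is also 0-regular.

Let $N^{**}=N_a$, where $a=\mathrm{poly}(r)$ is fixed below. Define $\psi(x)=\varphi(x)$ for $|x|\le N^{**}$. For larger $x$, let $\psi(x)$ be the value of the good pieces containing $x$ if the program is regular, and $0$ otherwise. Define $\psi_0$ on balanced inputs in the same way, with 0-regularity in place of regularity.

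Then $\psi=\varphi$ if $\mathrm{width}(\varphi)\le r$. If $\mathrm{width}_0(\varphi)\le r$, then also $\psi_0=\varphi$ on balanced inputs.

### 6.2 Sampling decompositions

We build a sampler that writes the input as a point of a piece plus a combination of its periods.

Take $\Lambda=k+k^2(r+1)$ *nodes*, and $r+1$ groups of $r$ *slots*. A slot $s$ may be filled once with a constant $\gamma_s\in[2,N]$. Node $i\le k$ stands for the vector $z_i=e_i$. An *operation* for a node $t>k$ is one of
$$z_t=z_p+z_q,\qquad z_t=z_p-z_q,\qquad z_t=\gamma_sz_p\qquad(p,q<t).$$
If the slots contain $\Gamma$, then the periods of any $\Gamma$-piece occur among the $z_t$ for a suitable choice of operations. Put $W=8N^\Lambda$. In a version without slots we take $W=8\cdot2^\Lambda$ instead.

One layer holds a copy of the input in registers $P_1,\dots,P_k$, whose contents form a vector $b$, and has a register $\mathit{spent}$. A second layer has *debts* $D_t^\pm$, *roots* $Y_t$, and *receipts* $R^\pm_{t,\omega}$ for each operation $\omega$. Its tokens start in a spare register, from which they are taken and to which they are returned. The following rules can be applied in both directions:
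$$\begin{aligned}
\emptyset&\rightleftharpoons Y_t+D_t^+,\\
D_t^\pm&\rightleftharpoons R^\pm_{t,\omega}+D_p^\pm+D_q^\pm&&\text{for }\omega:\ z_t=z_p+z_q,\\
D_t^\pm&\rightleftharpoons R^\pm_{t,\omega}+D_p^\pm+D_q^\mp&&\text{for }\omega:\ z_t=z_p-z_q,\\
D_t^\pm&\rightleftharpoons R^\pm_{t,\omega}+\gamma_s\cdot D_p^\pm&&\text{for }\omega:\ z_t=\gamma_sz_p,\ s\text{ filled},\\
W\cdot P_i&\rightleftharpoons W\cdot\mathit{spent}+D_i^-&&\text{for }i\le k,\\
D_i^++D_i^-&\rightleftharpoons\emptyset&&\text{for }i\le k.
\end{aligned}$$

A configuration is *settled* if it has no debts and, for each node, at most one operation has receipts. These operations, completed arbitrarily at the other nodes, define vectors $z_t$. A settled configuration *certifies* a piece if $b$ lies in the piece and every $z_t$ with $Y_t>0$ is one of its periods.

**Lemma 20.** *Let the input be $x$.*

*(a) If a reachable configuration certifies a piece, then $x$ lies in that piece.*

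*(b) If $x$ lies in a $\Gamma$-piece and the slots contain $\Gamma$, then every reachable configuration can reach one that certifies this piece and has $\|b\|\le N+kWN^r$.*

*Proof.* (a) With the vectors $z_t$ of the settled configuration, consider
$$\sum_t(D_t^+-D_t^--Y_t)\,z_t+\frac{x-b}{W}.$$
This is zero initially. It is preserved by all rules except those of operations that were not chosen. These rules have no receipts, so they were applied equally often in both directions and contribute nothing. Hence $x=b+W\sum_tY_tz_t$, which lies in the piece.

(b) First undo all rule applications, in reverse order. Write $x=b_0+\sum_jy_jp_j$, where $b_0$ is the base of the piece, and choose operations that produce the $p_j$.

Apply the first rule $\lfloor y_j/W\rfloor$ times at the node of $p_j$. Expand all debts by the chosen operations, from the highest node downwards. Now $D_i^+-D_i^-$ is the $i$-th entry of $\sum_j\lfloor y_j/W\rfloor p_j$. Apply the fifth rule that many times for $i$, and cancel all debts by the last rule. The result is settled, with $b=b_0+\sum_j(y_j\bmod W)p_j$.

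It remains to check that there are enough spare tokens. At most $|x|/W$ roots are created. The expansion of each is a tree with at most $2N^\Lambda$ vertices, and so uses at most $4N^\Lambda+1$ tokens. The fifth rule uses at most $|x|/W$ more. The total is at most $|x|$. Without slots the same calculation holds with $2$ in place of $N$. ∎

**Proposition 21.** *One can construct in time $\mathrm{poly}(r)$ a number $n_0$, a led system $\mathcal L$, and a system $\mathcal B$ without a leader, such that on populations of at least $n_0$ agents:*

- *$\mathcal L$ stabilizes to $\psi(x)$;*
- *$\mathcal B$ stabilizes to $\psi_0(x)$ if $x$ is balanced.*

*Proof.* We give samplers and generators for Proposition 17. Both samplers have an extra *input layer* with a second copy of $x$.

*The sampler for $\mathcal L$.* The leader runs a $(c,j)$-controller with $c,j=\mathrm{poly}(r)$, in its own control and work layers. Its start is clean. Its tape holds the slots and a profile $\tau$, initially $0$. From its idle state it may do any of the following and become idle again.

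- If $\tau_i<N$, it moves an unread token of type $i$ in the input layer to a register of read tokens of type $i$, and increments $\tau_i$.
- If the program is regular, it computes the rank $g$ of $\tau$. If group $g$ has not been filled yet, it fills it with a pool witnessing $\tau\in X_g$.
- It applies a rule in either direction, moving the tokens one at a time and counting them on its tape. Until it has finished, it may undo these moves.

Suppose the program is regular and $|x|\ge\kappa N_j$. From every reachable configuration the leader can become idle, read until $\tau$ is the profile of $x$, and make sure that group $g$ is filled, where $g$ is the rank of this profile. The group was filled at some $\tau_0\le\tau$ of rank $g$. As $\tau\notin X_{g-1}$, its pool covers $\tau$. By Lemma 20(b), the leader can then reach a configuration that certifies a good piece.

*The sampler for $\mathcal B$.* There are no slots, so every rule except the fifth is a transition of a token system. Put $P_{i,0}=P_i$, and replace the fifth rule by
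$$2P_{i,\ell}\rightleftharpoons P_{i,\ell+1}+\mathit{spent}\quad(\ell<\log W),\qquad\qquad P_{i,\log W}\rightleftharpoons\mathit{spent}+D_i^-.$$
Lemma 20 still holds if we count a token in $P_{i,\ell}$ as $2^\ell$ units of $b_i$, and require settled configurations to have $P_{i,\ell}=0$ for $\ell>0$. If the program is 0-regular and $x$ is balanced, a configuration certifying a good $\emptyset$-piece is therefore always reachable.

*The generators.* They produce two kinds of patterns.

A *small* pattern fixes the non-dummy registers of the input layer, and thereby an input $x$ with $|x|\le N^{**}$. It leaves all other registers unconstrained. Its value is $\varphi(x)$, which is computed with the program and its complement.

A *large* pattern requires more than $N^{**}$ non-dummy tokens in the input layer. If the program is not regular (for $\mathcal B$: not 0-regular), it requires nothing else and has value $0$. Otherwise it describes a settled configuration by fixing $b$, setting the debts to zero, and specifying which roots and receipts are nonempty. For $\mathcal L$ it also fixes an idle checkpoint of the leader, and thereby the slots. The generator checks that these data certify a good piece, and takes its value.

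By Lemma 20(a), every generated pattern that is matched has the value $\psi(x)$, respectively $\psi_0(x)$. This is condition (i) of Proposition 17.

Choose $a=\mathrm{poly}(r)$ so that $N^{**}\ge\kappa N_j$ and all the checks just described fit into space $2^a=\log N^{**}$. If $|x|\le N^{**}$, every configuration matches a small pattern, generated in space $\mathrm{poly}(r)\log(|x|+2)$. If $|x|>N^{**}$, we have shown that a large pattern can always be matched, and it is generated in space $\mathrm{poly}(r)\cdot2^a$. So condition (ii) holds with a parameter polynomial in $r$. ∎

For the first part of Theorem 18, run $\mathcal L$ with $n_0$ leaders that carry the dummy symbol, one of which is flagged. This protocol computes $\psi$. Then apply Fact 5.

### 6.3 Removing the leader

It remains to handle small populations and unbalanced inputs without a leader. In both cases a leader can be extracted from the input.

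Suppose a leaderless protocol lets agents *announce* values from a totally ordered set of polynomial size. It *elects* $e$ on input $x$ if no larger value is ever announced, no execution has two agents announce $e$, and every fair execution announces $e$.

**Lemma 22.** *Given such a protocol and a led system $\mathcal L_e$ for each value $e$, one can construct in polynomial time a leaderless protocol that stabilizes like $\mathcal L_e$ on every input on which $e$ is elected.*

*Proof.* Each agent remembers its input and the largest value it has heard, and passes this value on. When it adopts a larger value $e'$, it resets its simulated state to its initial state in $\mathcal L_{e'}$. It is flagged as leader iff it adopted $e'$ by announcing it. Agents perform simulated transitions only if their values agree.

Eventually all agents adopt the elected value $e$, and exactly one of them is flagged. Regard an agent as being in its initial state until it adopts $e$. Then the transitions performed under $e$ form an execution of $\mathcal L_e$. ∎

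*Unbalanced inputs.* An agent with input $i$ starts with a coin $(i,0)$. For $\ell<r$, two coins $(i,\ell)$ merge into one coin $(i,\ell+1)$. In a fair execution a coin $(i,r)$ appears iff $x_i\ge2^r$.

The holder of a coin $(i,\ell)$ with $\ell<r$ counts coins $(i',r)$ with $i'\ne i$, in increasing order of $i'$, and may restart its count. Having counted $f\ge0$ of them, it may announce $(f,i,\ell)$. These values are ordered lexicographically.

Let $f^*$ be the number of entries of $x$ that are at least $2^r$. Let $i^*$ be the largest index with $1\le x_{i^*}<2^r$, and let $\ell^*=\lfloor\log x_{i^*}\rfloor$. A holder whose own entry is at least $2^r$ can count at most $f^*-1$ coins. So $(f^*,i^*,\ell^*)$ is the largest value that can be announced. Only one coin $(i^*,\ell^*)$ is ever created, so this value is elected. We use Lemma 22 with $\mathcal L_e=\mathcal L$ for all $e$.

*Small populations.* Each agent starts with weight $1$. Two positive weights with sum $e\le n_0$ merge into $e$ and $0$, and the holder of $e$ announces it. If $|x|<n_0$, then $|x|$ is elected.

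In $\mathcal L_e$ the leader numbers the agents from $1$ to $e$ and uses them as the tape of the linear bounded automaton. At any time it may restore the cells to their input symbols, one after the other, and start again. Opinions are $0$ until an accepting run is found, after which $1$ spreads.

*Proof of the second part of Theorem 18.* The predicates "$|x|<n_0$" and "$x$ is balanced" have quantifier-free formulas of size $\mathrm{poly}(r)$. Leaderless protocols for them can be constructed in polynomial time [3].

Run these two protocols independently alongside $\mathcal B$ and the two protocols above. An agent takes its output from the protocol for small populations if the first predicate says so. Otherwise it takes it from $\mathcal B$ or from the protocol for unbalanced inputs, according to the second predicate.

On every input the selected component stabilizes, so the product is well-specified. It computes $\varphi$ if $\mathrm{width}_0(\varphi)\le r$. Fact 5 completes the proof of Theorem 18, and with it that of Theorem 10. ∎

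## 7 Consequences

**Enforcing well-specification.** We begin with question (a).

**Corollary 23.** *There is a polynomial-time map $\mathcal P\mapsto\widehat{\mathcal P}$ on protocols such that:*

- *$\widehat{\mathcal P}$ is always well-specified;*
- *if $\mathcal P$ is well-specified, then $\widehat{\mathcal P}$ computes the same predicate;*
- *if $\mathcal P$ is leaderless, then so is $\widehat{\mathcal P}$.*

*Membership in the image of this map is decidable in polynomial time.*

*Proof.* Apply Theorem 18 to the machines of Proposition 11, with $r$ a polynomial in the size of $\mathcal P$ that is large enough for Propositions 11, 14 and 15. Record $\mathcal P$ in the name of a state of $\widehat{\mathcal P}$. To test membership, read off $\mathcal P$, recompute $\widehat{\mathcal P}$, and compare. ∎

**Quantifiers.** The following bound on width is convenient.

**Lemma 24.** *Let $k\le s$. Suppose $\varphi$ is a Boolean combination of any number of inequalities $a\cdot x\ge c$ with $\|a\|\le2^s$ and $|c|\le N_s$, and of congruences whose moduli divide some $M$ with $2\le M\le N_s$. Then $\mathrm{width}(\varphi)\le\mathrm{poly}(s)$.*

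*Proof.* Given $x$, consider the polyhedron of nonnegative points that satisfy each inequality, or its integer negation, as $x$ does. By Fact 3(b), $x\in b+\sum_j\mathbb N\,Mg_j$, where $b$ is an integer point of this polyhedron of norm at most $N_{\mathrm{poly}(s)}$, and $\|g_j\|\le2^{\mathrm{poly}(s)}$. The predicate is constant on this linear set. Take $d=0$ and the pool $\{M\}$. ∎

**Corollary 25.** *From an existential Presburger formula of length $s$, with binary coefficients, one can construct in polynomial time a protocol with leaders that computes it.*

*Proof.* By Fact 3(c), witnesses of norm $(|x|+2)2^{\mathrm{poly}(s)}$ suffice. Guessing them gives a $\mathrm{poly}(s)$-program. By [13], the formula is equivalent to a quantifier-free one whose constants are at most $K=2^{\mathrm{poly}(s)}$. Apply Lemma 24 with $M=K!$, and then Theorem 18. ∎

**Leaders.** The two widths can differ exponentially, already for one variable.

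**Corollary 26.**

*(a) $\mathrm{size}_0(x\equiv0\bmod m)\approx\log m$ for all $m\ge2$, whereas $\mathrm{size}(x\equiv0\bmod N_s)\le\mathrm{poly}(s)$.*

*(b) There are existential formulas of length $O(s^2)$ whose leaderless protocols have size $2^{\Omega(s)}$.*

*Proof.* Let $\varphi$ be unary and $r=\mathrm{width}_0(\varphi)$. Every $x>N_r$ lies in an infinite $\emptyset$-piece on which $\varphi$ is constant. So $\varphi$ is constant on $x+\mathbb Np$ for some $1\le p\le2^r$.

(a) If $x$ is a multiple of $m$, then $m$ divides $p$, and hence $r\ge\log m$. The leaderless upper bound is in [3]. For $m=N_s$, a program checks that the last $2^s$ bits of $x$ are zero, using a counter with $O(s)$ bits. The width is $O(s)$ by Example 9.

(b) The formula
$$\exists z,t_0,\dots,t_{s-1}:\quad\bigwedge_i(t_i=0\vee t_i=z)\ \wedge\ \bigvee_{i\ge1}t_i=z\ \wedge\ x=\sum_i2^it_i$$
says that $x$ has a divisor in $[2,2^s)$. Take a large $x\equiv1\pmod{(2^s)!}$. No element of $x+\mathbb Np$ has such a divisor, so every prime below $2^s$ divides $p$. By Chebyshev's bound, $r\ge\log p=\Omega(2^s)$. ∎

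For one variable, the characterization with leaders takes a simple form.

**Corollary 27.** *Let $\varphi$ be unary, with least eventual period $p$ and least threshold $t$ from which this period holds. Then*
$$\mathrm{size}(\varphi)\approx\mathrm{prog}(\varphi)+\log\log(t+p+2).$$

*Proof.* Lemma 24 bounds the width. Conversely, let $r=\mathrm{width}(\varphi)$. One pool serves the profile $N_r$, and it yields at most $2^{\mathrm{poly}(r)}$ periods, each at most $N_r^r$. Their product is a period of $\varphi$ beyond $N_r$. ∎

With several variables, the limit on revisions in Definition 8 is a real restriction.

**Example 28.** Let $\varphi(u,y,z)$ state that $u\le N_s$ and $z=uy$. It has a $\mathrm{poly}(s)$-program, and for each fixed $u$ it needs only the constant $u$. Nevertheless its protocols have size $2^{\Omega(s)}$, even with leaders.

Indeed, let $r\ge\mathrm{width}(\varphi)$. The profiles $(u,N_r,N_r)$ form a chain, so $r+1$ pools serve them all. For $1\le u\le\min(N_s,N_r-1)$ and large $y$, a piece containing $(u,y,uy)$ on which $\varphi$ is constant has a period proportional to $(0,1,u)$. Each pool yields only $2^{\mathrm{poly}(r)}$ periods. Hence $\min(N_s,N_r-1)\le2^{\mathrm{poly}(r)}$, which forces $r\ge2^{\Omega(s)}$.

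## 8 Conclusion and further work

We have characterized the state complexity of all Presburger predicates up to a polynomial, with and without leaders. The difference between the two models comes from very small populations and from the constants available for generating periods. The characterization also shows that the Ackermannian cost of checking well-specification can be avoided at a polynomial cost in size.

Three problems remain. We have not optimized the polynomials, so our results do not determine the exact order of growth for any family. Our protocols work by trial and error, and we give no useful bound on their running time; it is open whether near-optimal size is compatible with fast convergence. Finally, the class of Corollary 23 consists of compiled protocols and does not contain handwritten ones verbatim, as $WS^3$ does. A class with both advantages would be of practical interest.

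## A Missing proofs of Section 5

We adapt the construction of Lipton [17] and Mayr and Meyer [20]. The gadget $\mathrm{Move}_j(s,t)$ has two ends, $\mathit{in}$ and $\mathit{out}$, and some private registers. Every one of its transitions can also be taken backwards.

The gadget $\mathrm{Move}_0(s,t)$ moves two tokens from $s$ to $t$, one after the other. The gadget $\mathrm{Move}_{j+1}(s,t)$ has four new private registers $a,a',b,b'$ and the following edges.

| Edge | Action |
|---|---|
| $\mathit{in}\to A$ | $\mathrm{Move}_j(\mathit{free},a)$ |
| $A\to A'$ | move a token from $a$ to $a'$ |
| $A'\to B$ | $\mathrm{Move}_j(\mathit{free},b)$ |
| $B\to B'$ | move a token from $b$ to $b'$ |
| $B'\to B$ | move a token from $s$ to $t$ |
| $B\to A$ | $\mathrm{Move}_j(b',\mathit{free})$ |
| $A\to\mathit{out}$ | $\mathrm{Move}_j(a',\mathit{free})$ |

The calls share the private registers of the lower levels. The head stores only its level, the call site of the current invocation, and its position. When it descends into a call, it records the caller's call site by moving a free token to a private return register. It retrieves this token when it ascends.

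So the gadget has size $\mathrm{poly}(j)$. If its private registers are initially empty, it behaves like the program with all calls expanded. We also allow the move from $s$ to $t$ to be a choice between two moves, and then count both.

**Lemma 29.** *Consider a run of $\mathrm{Move}_j(s,t)$ from an end to an end.*

*(a) If the private registers are empty at the start, they are empty at the finish. The net number of tokens moved from $s$ to $t$ is then $N_j$ from $\mathit{in}$ to $\mathit{out}$, is $-N_j$ from $\mathit{out}$ to $\mathit{in}$, and is $0$ otherwise.*

*(b) If some private register is nonempty at the start, then some private register is nonempty at the finish.*

*Moreover, a run from $\mathit{in}$ to $\mathit{out}$ exists if the private registers are empty, $s$ holds at least $N_j$ tokens, and $\mathit{free}$ holds at least $3N_j$.*

*Proof.* We prove (a) by induction. The case $j=0$ is clear. For $\mathrm{Move}_{j+1}$, put $\nu=N_j$. Let $\mu$ count the net moves from $s$ to $t$, starting from $0$ at $\mathit{in}$ or from $\nu^2$ at $\mathit{out}$. By the induction hypothesis, every edge preserves the following assertions in both directions.

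| Position | Registers | $\mu$ |
|---|---|---|
| $\mathit{in}$ | all four empty | $0$ |
| $A$ | $a+a'=\nu,\ b=b'=0$ | $\nu a'$ |
| $A'$ | $a+a'=\nu,\ b=b'=0$ | $\nu(a'-1)$ |
| $B$ | $a+a'=b+b'=\nu$ | $\nu(a'-1)+b'$ |
| $B'$ | $a+a'=b+b'=\nu$ | $\nu(a'-1)+b'-1$ |
| $\mathit{out}$ | all four empty | $\nu^2$ |

For example, the edge from $B$ to $A$ can be completed only if $b'\ge\nu$, which forces $b'=\nu$ and $b=0$. Since $\nu^2=N_{j+1}$, this proves (a).

Part (b) follows by applying (a) to the reversed run. For the last statement, run the two nested loops forwards. The private registers never hold more than $\sum_{i<j}(2N_i+1)\le2N_j$ tokens. ∎

*Proof of Lemma 16.* We first translate the controller into a program with $O(c)$ counters ranging over $[0,N_j]$, in the standard way [12]. The tape is cut into $c$ blocks of $2^j$ bits, each stored in one counter. The current block is kept in the finite control, and the position within it is stored as a power of two.

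Reading, writing and moving are done by repeated subtraction, doubling and halving. These need only increments, decrements, and tests for the values $0$ and $N_j$. The simulation of a step begins with its external move, if it has one, and is deterministic and terminating afterwards. The checkpoints are the instructions between simulated steps.

A counter $v$ is represented by registers $v$ and $\bar v$ with $v+\bar v=N_j$. Increments and decrements move a token between them. The test $v>0$ is a test for a token. The test $v=0$ runs $\mathrm{Move}_j(\bar v,\mathit{tmp})$ and then $\mathrm{Move}_j(\mathit{tmp},\bar v)$, followed by an irreversible step to the next instruction. Tests for $N_j$ are symmetric. Every occurrence of a gadget has its own head positions and private registers.

The initialization runs $\mathrm{Move}_j(\mathit{free},\bar v)$ for each counter. It then runs $\mathrm{Move}_j(\mathit{free},\mathit{tmp})$ three times and $\mathrm{Move}_j(\mathit{tmp},\mathit{free})$ three times, and ends with an irreversible step. This certifies that $3N_j$ free tokens remain. Let $\kappa$ be the number of counters plus six.

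At every instruction we add two kinds of alarms.

1. An alarm is enabled if a token lies in any work register other than $\mathit{free}$ and the counter registers.
2. For each counter $v$, the head may enter a gadget that moves $N_j$ tokens in total from $v$ and $\bar v$ to two fresh registers, one for each. At its far end, an alarm is enabled if $v$ or $\bar v$ is nonempty. The only other way to continue is backwards.

Since gadgets are reversible, the head can always retrace its steps to the last instruction, or to the start of the initialization. After a clean start, Lemma 29 shows that all tests are exact and that the correct branch of each test can be completed. It also shows that detours of the second kind restore the counter, and that no alarm is enabled. This proves (a) and (b).

Now suppose that the start is not clean and the initialization is complete. If some gadget had a nonempty private register at the start, then by Lemma 29(b) it has one whenever the head is at an instruction. So an alarm of the first kind is reachable.

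Otherwise every passage through a gadget is exact. At every instruction, $\mathit{free}$ then holds at least $3N_j$ tokens, and each sum $v+\bar v$ is $N_j$ plus its initial value. The register $\mathit{tmp}$, each pair of fresh registers, and any unused work register hold as many tokens as they did initially. Hence either an alarm of the first kind is enabled, or $v+\bar v>N_j$ for some counter. In the latter case its detour can be completed and enables an alarm of the second kind. This proves (c). ∎
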